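\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[british]{babel}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\one}{\mathbf{1}^{\top}}

\begin{document}

\title{Exact diffusion coefficient and jump statistics of correlated
continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time statistics of the continuous time random walk whose
waiting times perform a reflected random walk. If the waiting time increments
are attracted to a stable law of index $\alpha$ and scale $c$, the mean squared
displacement is known to grow like $(t/c)^{\beta}$ with
$\beta=\alpha/(1+\alpha)$. We prove that its amplitude, in units of the jump
length variance, is $(1-\beta)^{\beta}\Gamma(1-\beta)/\Gamma(1+\beta)$ for all
$0<\alpha\le2$, independently of the skewness of the stable law. For symmetric
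increments we obtain every moment of the number of jumps as an explicit
integral. These moments determine the propagator and the ergodicity breaking
parameter. The latter is strictly smaller than for the renewal walk with the
same exponent.
\end{abstract}

\maketitle

\section{Introduction}

In a continuous time random walk (CTRW) a particle alternates between random
jumps and random waiting times \cite{montroll}. If the waiting times are
independent, with a density that decays like $\psi^{-1-\beta}$ and $0<\beta<1$,
the long time behaviour is known in full. The mean squared displacement (MSD)
grows like $t^{\beta}$ with an explicit coefficient, and the propagator is a
Mittag-Leffler function in Fourier space \cite{report}. The scatter of time
averages follows the Mittag-Leffler distribution \cite{he}. All these results
rest on the renewal property.

Tejedor and Metzler \cite{tm} gave up this property by letting the waiting time
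itself perform a random walk, reflected at zero. For $\alpha$-stable increments
they obtained the exponent $\beta=\alpha/(1+\alpha)$ from scaling arguments and
simulations, and they observed weak ergodicity breaking. Magdziarz, Metzler,
Szczotka and \.Zebrowski identified the scaling limit, in which the laboratory
time is the absolute area under a L\'evy flight \cite{mmsz1}. External forces
and ageing \cite{mmsz2} and memory kernels \cite{msz} were treated subsequently.
In this description the diffusion coefficient is a negative moment of the
absolute area, whose law is available in two cases. For Brownian motion it is
given by Airy functions \cite{kac}. For a flight that only moves upwards the
reflection plays no role and the area is again stable. This underlies the
solvable models of Chechkin, Hofmann and Sokolov \cite{chs} and of Schulz,
Chechkin and Metzler \cite{scm}. Mellin transform methods give the area up to
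the first passage through zero \cite{kp,ls}, but here the area up to a fixed
time is needed. To our knowledge neither the diffusion coefficient nor the
scatter of time averages has been evaluated for any $\alpha<2$ with increments
of both signs.

Here we find the diffusion coefficient in closed form for every $\alpha$ and
every skewness. For symmetric increments, the case of Ref.~\cite{tm}, we also
find all higher moments. The results hold in the whole domain of attraction of
the stable law.

We first define the process and state its scaling limit. We then present the
diffusion coefficient, the statistics of the number of jumps, and the
consequences for weak ergodicity breaking. The proofs follow the conclusions in
Appendix~\ref{app}.

\section{General framework}

Let $\delta\psi_1,\delta\psi_2,\ldots$ be independent, identically distributed
increments with partial sums $X_n$. For a fixed $\psi_0\ge0$ we define the
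waiting times, the jump times and the number of jumps by
\begin{equation}
\label{model}
\psi_n=|\psi_0+X_n|,\qquad t_n=\psi_1+\cdots+\psi_n,\qquad
n(t)=\max\{n:t_n\le t\}.
\end{equation}
For symmetric increments $\psi_n$ is the Markov chain that moves from $\psi$ to
$|\psi+\delta\psi|$, which is the reflected walk of Ref.~\cite{tm}. For
asymmetric increments we take Eq.~(\ref{model}) as the definition. The position
$\mathbf{r}(t)$ is the sum of the first $n(t)$ jumps $\delta\mathbf{r}_i$. The
jumps are independent of each other and of the waiting times, and are
identically distributed with zero mean and finite variance. Hence
$\langle\mathbf{r}^2(t)\rangle=\langle\delta\mathbf{r}^2\rangle
\langle n(t)\rangle$.

Our only assumption on the increments is that $X_n/b_n$ converges in
distribution to a non-degenerate strictly stable law for some $b_n>0$. We
normalise $b_n$ such that the limit is $L(1)$, where $L$ is the L\'evy flight
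with
\begin{equation}
\label{levy}
\langle e^{iqL(u)}\rangle=e^{-u\Psi(q)},\qquad
\Psi(q)=|q|^{\alpha}e^{-i\theta\,\mathrm{sgn}\,q}.
\end{equation}
Here $0<\alpha\le2$, and the skewness obeys
$|\theta|\le\frac{\pi}{2}\min(\alpha,2-\alpha)$ and $|\theta|<\pi/2$. Throughout
we write
\begin{equation}
\omega=1+\alpha,\qquad\beta=\alpha/\omega,
\end{equation}
and $\sim$ means that the ratio of the two sides tends to one.

The typical number of jumps is an integer $m(t)$ with $m(t)b_{m(t)}\sim t$. If
$b_n\sim cn^{1/\alpha}$ then $m(t)\sim(t/c)^{\beta}$. This covers the stable
increments of Ref.~\cite{tm}, with characteristic function
$\exp(-|cq|^{\alpha})$. It also covers all centred increments of finite variance
$2c^2$, for which $\alpha=2$. In general $m(t)$ contains a slowly varying
factor.

As $t\to\infty$ we have, in distribution and with all moments,
\begin{equation}
\label{limit}
\frac{n(t)}{m(t)}\to S=A(1)^{-\beta},\qquad A(u)=\int_0^u|L(v)|\,dv.
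\end{equation}
This is the scaling limit of Ref.~\cite{mmsz1}. We prove it in the form needed
here in Appendix~\ref{a1}. Since $A(u)$ has the law of $u^{1/\beta}A(1)$, the
moments of $S$ follow from $\Phi(u)=\langle e^{-A(u)}\rangle$:
\begin{equation}
\label{zk}
\langle S^k\rangle=\frac{k!\,Z_k}{\Gamma(1+k\beta)},\qquad
Z_k=\int_0^{\infty}\frac{u^{k-1}}{(k-1)!}\,\Phi(u)\,du,\qquad k=1,2,\ldots
\end{equation}
A renewal CTRW with exponent $\beta$ has moments of the same form with
$Z_k=Z_1^k$. Our task is to compute the $Z_k$.

\section{Exact diffusion coefficient}

Our first main result is that, for all $\alpha$ and $\theta$,
\begin{equation}
\label{main}
\langle\mathbf{r}^2(t)\rangle\sim K_{\beta}\,\langle\delta\mathbf{r}^2\rangle\,
m(t),\qquad
K_{\beta}=\langle S\rangle=(1-\beta)^{\beta}\,
\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}.
\end{equation}
In particular, the model of Ref.~\cite{tm} obeys
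$\langle\mathbf{r}^2(t)\rangle\sim K_{\beta}\langle\delta\mathbf{r}^2\rangle
(t/c)^{\beta}$.

The derivation in Appendices~\ref{a2} to \ref{a4} has three steps. We exchange
the L\'evy flight in the potential $|x|$ for a Cauchy flight in the potential
$\Psi(x)$. The Mellin transform of the Green function of the Cauchy flight then
obeys a difference equation. Finally we show that its solution, divided by a
Gamma function, is symmetric under $z\to\alpha-z$. The value at $z=\alpha$ is
fixed by normalisation, and the value at $z=0$ is the diffusion coefficient.

The skewness does not appear in $K_{\beta}$. For $\alpha<1$ and
$\theta=\pi\alpha/2$ the flight only moves upwards, and Eq.~(\ref{main})
reproduces the result of Ref.~\cite{chs} for a constant memory kernel. The same
coefficient thus applies when the waiting times can decrease and are reflected.
Only the mean of $S$ is protected in this way. At $\alpha=1$, for instance, the
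symmetric Cauchy flight gives a random $S$ with mean $\sqrt2$, while the pure
drift $L(u)=u$ gives $S=\sqrt2$ with certainty.

The appendix of the preprint of Ref.~\cite{tm} estimates the amplitude as
$\omega^{1/\omega}/[2\cos(\pi\beta/2)]$, from a calculation that omits the
reflection. For $\alpha=1/2$, $1$ and $2$ this estimate is $0.757$, $1$ and
$1.442$. The exact values are $1.325$, $1.414$ and $1.427$.

\section{Statistics of the number of jumps}

From now on the limit law is symmetric, $\theta=0$. For $0<\re x<1-\beta$ define
\begin{equation}
\label{w}
W(x)=\frac{\Gamma(x)}{\Gamma(x+\beta)}\exp\left(\int_0^{\infty}
\frac{\sinh(2xs)\sinh(\beta s)}{s\cosh[(1-\beta)s]\sinh s}\,ds\right).
\end{equation}
Our second main result, proved in Appendix~\ref{a5}, is that for all $k\ge1$
\begin{equation}
\label{chain}
Z_k=\frac{\pi(1-\beta)^{k\beta}}{\Gamma(\beta)}
\int\prod_{j=1}^{k-1}\frac{W(x_j)\,dx_j}{2i}
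\prod_{j=1}^{k}\frac{1}{\sin\pi(\beta+x_j-x_{j-1})}.
\end{equation}
Here $x_0=x_k=0$. The other $x_j$ run upwards along the line $\re x=\epsilon$,
with any $0<\epsilon<\min(\beta,1-\beta)$. The integral converges absolutely.
For $k=1$ there is no integration and we recover Eq.~(\ref{main}).

We also show in Appendix~\ref{a2} that
\begin{equation}
\label{bound}
Z_k<Z_1^k\qquad(k\ge2).
\end{equation}
Each higher moment is thus smaller than for the renewal CTRW with the same MSD.
By Eqs.~(\ref{zk}) and (\ref{bound}) the moment generating function of $S$ is
entire, so Eq.~(\ref{chain}) determines the law of $S$.

For isotropic jumps in $d$ dimensions, the central limit theorem at given $n(t)$
and Eq.~(\ref{limit}) now yield the propagator in Fourier space,
\begin{equation}
\label{prop}
\lim_{t\to\infty}\left\langle e^{i\mathbf{q}\cdot\mathbf{r}(t)/\sqrt{m(t)}}
\right\rangle=\left\langle e^{-\lambda S}\right\rangle
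=1+\sum_{k=1}^{\infty}\frac{Z_k(-\lambda)^k}{\Gamma(1+k\beta)},\qquad
\lambda=\frac{\langle\delta\mathbf{r}^2\rangle\mathbf{q}^2}{2d}.
\end{equation}
This series converges for all $\mathbf{q}$ and replaces the Mittag-Leffler
function of the renewal theory.

\subsection{Weak ergodicity breaking}

A trajectory of duration $T$ has the time averaged MSD
\begin{equation}
\overline{\delta^2}=\frac{1}{T-\Delta}\int_0^{T-\Delta}
[\mathbf{r}(t+\Delta)-\mathbf{r}(t)]^2\,dt.
\end{equation}
Suppose that the jumps have a finite fourth moment, and let $T\to\infty$ with
lag time $\Delta>0$ and $\Delta/T\to0$. Then $\overline{\delta^2}$ becomes
proportional to the number of jumps, as in Refs.~\cite{he,ts}. More precisely,
Appendix~\ref{a6} shows that
\begin{equation}
\label{ta}
\left\langle\overline{\delta^2}\right\rangle\sim K_{\beta}\,
\langle\delta\mathbf{r}^2\rangle\frac{\Delta\,m(T)}{T},\qquad
\frac{\overline{\delta^2}}{\langle\overline{\delta^2}\rangle}\to
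\frac{S}{K_{\beta}},
\end{equation}
where the limit holds in distribution and for the second moment. For
$m(T)\sim(T/c)^{\beta}$ the mean decays like $T^{-1/(1+\alpha)}$. (The preprint
of Ref.~\cite{tm} prints $T^{-\alpha/(1+\alpha)}$ at this point.)

The ergodicity breaking parameter EB is the limiting variance of
$\overline{\delta^2}/\langle\overline{\delta^2}\rangle$. Equations~(\ref{zk})
and (\ref{chain}) give
\begin{equation}
\label{eb}
\mathrm{EB}=\frac{2\Gamma(1+\beta)^2}{\Gamma(1+2\beta)}\,Q-1,\qquad
Q=\frac{Z_2}{Z_1^2}=\frac{\sin\pi\beta}{2i\,\Gamma(1-\beta)}
\int_{\epsilon-i\infty}^{\epsilon+i\infty}
\frac{W(x)\,dx}{\sin\pi(\beta+x)\sin\pi(\beta-x)}.
\end{equation}
The renewal value \cite{he} corresponds to $Q=1$, whereas here $Q<1$ for every
$\alpha$ by Eq.~(\ref{bound}).

The Gaussian case $\beta=2/3$ provides a check. The exponential in
Eq.~(\ref{w}) then equals $\sin\pi(x+\frac13)/\sin\pi(x+\frac23)$, and the
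integrand in Eq.~(\ref{eb}) becomes
$\pi^{-2}\Gamma(x)\Gamma(x+\frac23)\Gamma(\frac13-x)^2$. Barnes' first lemma
\cite{ww} gives $Q=3\sqrt3/(2\pi)$. Hence $\mathrm{EB}\approx0.132$, against
$0.369$ for the renewal walk. Independently, Kac's result \cite{kac} reads
\begin{equation}
\int_0^{\infty}e^{-su}\Phi(u)\,du=-\frac{1}{\mathrm{Ai}'(s)}
\int_s^{\infty}\mathrm{Ai}(x)\,dx.
\end{equation}
Its expansion at $s=0$ gives $Z_1=3^{-2/3}\Gamma(\frac13)$ and
$Z_2=3^{-1/3}\Gamma(\frac13)/\Gamma(\frac23)$. These agree with
Eq.~(\ref{main}) and with our value of $Q$.

\section{Conclusions}

The CTRW with diffusing waiting times is exactly solvable at long times,
although it has no renewal structure. Its diffusion coefficient is elementary
and depends only on the index and scale of the limiting stable law. For
symmetric increments the number of jumps, the propagator and the scatter of time
averages all follow from the single function $W$. The scatter is always weaker
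than for a renewal walk with the same exponent, so it can distinguish the two
mechanisms where the MSD cannot. Two questions remain open: the higher moments
for general skewness, and whether the integral (\ref{eb}) has a closed form for
$\alpha<2$.

\appendix

\section{Proofs}
\label{app}

\subsection{Convergence of the number of jumps}
\label{a1}

By Skorokhod's theorem \cite{sk}, convergence of $X_n/b_n$ to $L(1)$ implies
that the path $X_{\lfloor mu\rfloor}/b_m$ converges in law to $L(u)$ in the
$J_1$ topology. Integration of the modulus is continuous in this topology, and
$\psi_0/b_m\to0$. Thus $t_{\lfloor mu\rfloor}/(mb_m)$ converges in law to $A(u)$,
locally uniformly in $u$. The function $A$ is almost surely continuous, strictly
increasing and unbounded. We may therefore pass to inverse functions:
\begin{equation}
\label{inv}
n(vt)/m(t)\to A^{-1}(v)
\end{equation}
in law, locally uniformly in $v\ge0$, with a continuous limit. By scaling,
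$\Pr(A^{-1}(1)\ge u)=\Pr(A(u)\le1)=\Pr(S\ge u)$.

For the moments put $m=m(t)$. Since $\psi_j+\psi_{j+m}\ge|X_{j+m}-X_j|$, we have
$t_{2m}\ge D=\sum_{j=1}^m|X_{j+m}-X_j|$. Likewise $t_{2ml}$ is at least a sum of
$l$ independent copies of $D$. Now $D/t$ converges in law to
$\int_0^1|L(u+1)-L(u)|\,du>0$. Hence $\langle e^{-D/t}\rangle\le p$ for some
$p<1$ and all large $t$, and
\begin{equation}
\label{tail}
\Pr\big(n(t)\ge2ml\big)=\Pr(t_{2ml}\le t)\le e\,p^{\,l}.
\end{equation}
All powers of $n(t)/m(t)$ are therefore uniformly integrable, which proves
Eq.~(\ref{limit}).

\subsection{Mapping to a Cauchy flight}
\label{a2}

This step is the exchange of two stable processes due to Donati-Martin, Song and
Yor \cite{dsy}. Let $C$ be a Cauchy flight independent of $L$, with
$\langle e^{iqC(u)}\rangle=e^{-u|q|}$. Put $u_j=ju/l$ for $0\le j\le l$. Summation
by parts gives
\begin{equation}
\sum_{j=1}^l[x+L(u_j)][C(u_j)-C(u_{j-1})]
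=xC(u)+\sum_{j=1}^l[L(u_j)-L(u_{j-1})][C(u)-C(u_{j-1})].
\end{equation}
Multiply by $i$, exponentiate and average, on the left first over $C$ and on the
right first over $L$. The differences $C(u)-C(u_{j-1})$ have the joint law of
the $C(u_{l-j+1})$. Letting $l\to\infty$ we obtain by bounded convergence
\begin{equation}
\label{dual}
\left\langle e^{-\int_0^u|x+L(v)|dv}\right\rangle
=\left\langle e^{ixC(u)}\,e^{-\int_0^u\Psi(C(v))dv}\right\rangle.
\end{equation}

For $\theta=0$ the function $\Psi$ is real, so this average is strictly smaller
than $\Phi(u)$ when $x\ne0$ and $u>0$. The Markov property of $L$ then gives
$\Phi(u+v)<\Phi(u)\Phi(v)$ for $u,v>0$. Since $Z_k$ is the integral of
$\Phi(u_1+\cdots+u_k)$ over all $u_j>0$, Eq.~(\ref{bound}) follows.

\subsection{Difference equation}
\label{a3}

Let $F_z(x)$ be the column vector $(|x|^z,0)^{\top}$ for $x>0$ and
$(0,|x|^z)^{\top}$ for $x<0$, with $F_z(0)=0$. Let $\mathbf{1}=(1,1)^{\top}$. For
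$a>0$ put
\begin{equation}
E=\mathrm{diag}(a,1/a),\qquad V(x)=\one EF_{\alpha}(x),\qquad
B(u)=\int_0^uV(C(v))\,dv.
\end{equation}
The potential $\Psi$ corresponds to $a=e^{-i\theta}$, which we reach later by
analytic continuation. Define
\begin{equation}
\mu_k(z)=\int_0^{\infty}\frac{u^{k-1}}{(k-1)!}
\left\langle F_z(C(u))\,e^{-B(u)}\right\rangle du\quad(k\ge1),\qquad\mu_0=0.
\end{equation}

We first check convergence. The inequality
$|x-y|^{\alpha}\le2^{\alpha}(|x|^{\alpha}+|y|^{\alpha})$ bounds $B(j+1)-B(j)$ from
below by a positive multiple of
$\int_j^{j+1/2}|C(v+\frac12)-C(v)|^{\alpha}dv$. For integer $j$ these variables
are independent, identically distributed and positive. Hence
$\langle e^{-\gamma B(u)}\rangle$ decays exponentially for each $\gamma>0$. For
$|s|<1$, H\"older's inequality then gives
\begin{equation}
\label{holder}
\left\langle|C(u)|^se^{-B(u)}\right\rangle\le\mathrm{const}\times u^se^{-\eta u}
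\end{equation}
with some $\eta>0$. So $\mu_k(z)$ converges absolutely for $|\re z|<1$.

The Cauchy propagator is the Poisson kernel of the half plane. For $|\re z|<1$
we therefore have $\langle[\mp i(x+C(u))]^z\rangle=(u\mp ix)^z$. Take
$0<\re z<1$, and use $\partial_u(u\mp ix)^z=z(u\mp ix)^{z-1}$ and the Markov
property. It follows that $[\mp iC(u)]^z-z\int_0^u[\mp iC(v)]^{z-1}dv$ is a
martingale. Separating the parts even and odd in $C$, we find that
\begin{equation}
F_z(C(u))-zN(z)\int_0^uF_{z-1}(C(v))\,dv
\end{equation}
is a martingale. Here $N(z)$ is the symmetric $2\times2$ matrix with eigenvalue
$\tan(\pi z/2)$ on $(1,1)^{\top}$ and eigenvalue $-\cot(\pi z/2)$ on
$(1,-1)^{\top}$. As $VF_z=EF_{z+\alpha}$, the product rule gives
\begin{equation}
\label{dynkin}
\left\langle F_z(C(u))e^{-B(u)}\right\rangle=\int_0^u\left\langle
[zN(z)F_{z-1}-EF_{z+\alpha}](C(v))\,e^{-B(v)}\right\rangle dv.
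\end{equation}
To justify the averaging, note that $\int_0^uVe^{-B}dv\le1$. The terms with $F_z$
and $F_{z+\alpha}$ are thus bounded pathwise by $\sup_{v\le u}|C(v)|^{\re z}$,
which is integrable by L\'evy's maximal inequality. The term with $F_{z-1}$ is
absolutely integrable by Eq.~(\ref{holder}). The local martingale in the product
rule therefore has an integrable supremum and zero mean.

We differentiate Eq.~(\ref{dynkin}), multiply by $u^{k-1}/(k-1)!$ and integrate
by parts. The boundary terms vanish by Eq.~(\ref{holder}), and
\begin{equation}
\label{diff}
E\mu_k(z+\alpha)=zN(z)\mu_k(z-1)+\mu_{k-1}(z),\qquad0<\re z<1.
\end{equation}
For real $z$ the integrand of $\mu_k(z+\alpha)$ is non-negative, so this
calculation also proves that it converges. Consequently $\mu_k$ is holomorphic
in the strip
\begin{equation}
\Sigma=\{z:-1<\re z<\omega\}
\end{equation}
and bounded on its closed substrips. All growth estimates below are meant
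uniformly on closed substrips. The same integration by parts, applied to
$\partial_ue^{-B}=-Ve^{-B}$, gives
\begin{equation}
\label{norm}
\one E\mu_1(\alpha)=1,\qquad\one E\mu_k(\alpha)=\one\mu_{k-1}(0)\quad(k\ge2).
\end{equation}

\subsection{Reflection symmetry and diffusion coefficient}
\label{a4}

Write $\mu_1=GR$ with
\begin{equation}
G(z)=\omega^{(z-\alpha)/\omega}\,\Gamma\Big(\frac{1+z}{\omega}\Big),\qquad
G(z+\alpha)=zG(z-1),\qquad G(\alpha)=1.
\end{equation}
The pair $(C(u),B(u))$ has the law of $(uC(1),u^{\omega}B(1))$. Carrying out the
integral over $u$ in $\mu_1$ we get
\begin{equation}
R(z)=\omega^{-1-(z-\alpha)/\omega}
\left\langle F_z(C(1))\,B(1)^{-(1+z)/\omega}\right\rangle.
\end{equation}
Hence $R$ is bounded on closed substrips of $\Sigma$ and positive for real $z$.
By Eqs.~(\ref{diff}) and (\ref{norm}),
\begin{equation}
\label{req}
ER(z+\alpha)=N(z)R(z-1),\qquad\one ER(\alpha)=1.
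\end{equation}

Let $\Pi$ be the matrix that swaps the two components, and define on $\Sigma$
\begin{equation}
\widehat R(z)=\Pi ER(\alpha-z).
\end{equation}
We have $E\Pi E=\Pi$ and $\Pi N=N\Pi$, and $N(1-z)$ is the inverse of $N(z)$.
Using Eq.~(\ref{req}) at $1-z$ we obtain
\begin{equation}
N(z)\widehat R(z-1)=\Pi N(z)N(1-z)R(-z)=\Pi R(-z)=E\widehat R(z+\alpha).
\end{equation}
So $\widehat R$ solves the same difference equation as $R$. Its normalisation is
$\one E\widehat R(\alpha)=\one R(0)$, and we call this positive number $\kappa$.

We claim that $\widehat R=\kappa R$. The function $f=G(\widehat R-\kappa R)$ is
holomorphic in $\Sigma$ and real for real $z$. Owing to the factor $G$ it decays
exponentially as $|\im z|\to\infty$. Moreover
\begin{equation}
\label{feq}
Ef(z+\alpha)=zN(z)f(z-1),\qquad\one Ef(\alpha)=0.
\end{equation}
Consider
\begin{equation}
J(z)=f(\alpha-1-z)^{\top}Ef(z),\qquad-1<\re z<\alpha.
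\end{equation}
On the line $\re z=(\alpha-1)/2$ we have $\alpha-1-z=\bar z$. There
$J=\bar f^{\top}Ef\ge0$.

Let $h_{\pm}(w)$ be the sum and the difference of the two components of
$Ef(\alpha+w)$. Both are holomorphic for $|\re w|<1$. For $0<\re w<1$ we
eliminate $f(w-1)$ by Eq.~(\ref{feq}) and find
\begin{equation}
J(\alpha-w)=\frac{\cot(\pi w/2)}{2w}\,h_+(w)h_+(-w)
-\frac{\tan(\pi w/2)}{2w}\,h_-(w)h_-(-w).
\end{equation}
Since $h_+(0)=0$, the double pole at $w=0$ cancels. This formula therefore
continues $J$ holomorphically across the line $\re z=\alpha$, still with
exponential decay. On that line
\begin{equation}
J(\alpha-iy)=-\frac{\coth(\pi y/2)}{2y}\,|h_+(iy)|^2
-\frac{\tanh(\pi y/2)}{2y}\,|h_-(iy)|^2\le0.
\end{equation}
By Cauchy's theorem the integrals of $J$ over $\im z$ along the two lines are
equal, so both vanish. Thus $f=0$ on the first line and hence everywhere, which
proves the claim.

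Applying the map $R\mapsto\widehat R$ twice returns $R$. Therefore $\kappa^2=1$,
and $\kappa=1$ by positivity. For every $a>0$ we conclude that
\begin{equation}
\label{z1}
\int_0^{\infty}\langle e^{-B(u)}\rangle\,du=\one\mu_1(0)=G(0)
=(1-\beta)^{\beta}\,\Gamma(1-\beta).
\end{equation}
The left hand side is holomorphic in the half plane $\re a>0$. Indeed $\re a$
and $\re(1/a)$ are both positive there, so the exponential decay found above
holds locally uniformly in $a$. Equation~(\ref{z1}) thus extends to
$a=e^{-i\theta}$, where its left hand side equals $Z_1$ by Eq.~(\ref{dual}).
With Eqs.~(\ref{limit}) and (\ref{zk}) this proves Eq.~(\ref{main}).

\subsection{Higher moments}
\label{a5}

Now $\theta=0$ and $a=1$. We write $\mu_k$ and $R$ for the sums of the two
components, so that $Z_k=\mu_k(0)$. In Eqs.~(\ref{diff}) and (\ref{req}) the
matrix $E$ is replaced by $1$ and $N(z)$ by $\tan(\pi z/2)$. We show that
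$R=R_0$, where
\begin{equation}
\ln R_0(z)=\int_0^{\infty}\frac{\cosh[(2z-\alpha)s]-\cosh(\alpha s)}
{2s\cosh s\,\sinh(\omega s)}\,ds,\qquad z\in\Sigma.
\end{equation}
This is a ratio of double sine functions, of the kind that occurs in
Refs.~\cite{kp,ls}. Clearly $R_0(\alpha)=1$ and $R_0(\alpha-z)=R_0(z)$. For
$0<\re z<1$,
\begin{equation}
\ln R_0(z+\alpha)-\ln R_0(z-1)=\int_0^{\infty}\frac{\sinh[(2z-1)s]}{s\cosh s}\,ds
=\ln\tan\frac{\pi z}{2}.
\end{equation}
For $z=x+iy$ the real part of the integrand of $\ln R_0$ differs from
$[\cos(2ys)-1]/(2\omega s^2)$ by a function whose $L^1$ norm is bounded uniformly
in $y$. Hence
\begin{equation}
\label{growth}
\ln|R_0(x+iy)|=-\frac{\pi|y|}{2\omega}+O(1).
\end{equation}
The ratio $R/R_0$ extends to an entire function of period $\omega$ and is
$O(e^{\pi|y|/(2\omega)})$. As a function of $e^{2\pi iz/\omega}$ it has removable
singularities at $0$ and $\infty$. It is therefore constant, and equal to one at
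$z=\alpha$.

In particular $\mu_1=GR_0$ has no zeros in $\Sigma$. By Eq.~(\ref{growth}) and
Stirling's formula, $1/\mu_1=O(e^{\gamma|y|})$ for every $\gamma>\pi/\omega$. The
same bound holds for $\nu_k=\mu_k/\mu_1$. For $k\ge2$, Eqs.~(\ref{diff}) and
(\ref{norm}) become
\begin{equation}
\label{nueq}
\nu_k(w+\alpha)-\nu_k(w-1)=\phi(w),\qquad\nu_k(\alpha)=\phi(0),\qquad
\phi(w)=\frac{\mu_{k-1}(w)}{\mu_1(w+\alpha)}.
\end{equation}
The function $\phi$ is holomorphic for $|\re w|<1$ and obeys the same bound.

Fix $z$ with $-1<\re z<\alpha-\omega\epsilon$, and choose
$0<\eta<\min(1,1+\re z)$. We integrate
\begin{equation}
\nu_k(w)\left[\cot\frac{\pi(w-z)}{\omega}-\cot\frac{\pi(w-\alpha)}{\omega}\right]
\end{equation}
around the strip $\eta-1<\re w<\eta+\alpha$. The bracket has period $\omega$ and
is $O(e^{-2\pi|\im w|/\omega})$. Its only poles in the strip are $w=z$ and
$w=\alpha$. The residue theorem and Eq.~(\ref{nueq}) give
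\begin{equation}
\nu_k(z)-\nu_k(\alpha)=\frac{1}{2i\omega}\int_{\re w=\eta}\phi(w)
\left[\cot\frac{\pi(w+\alpha-z)}{\omega}-\cot\frac{\pi w}{\omega}\right]dw.
\end{equation}
We move the contour to $\re w=-\omega\epsilon$. Only the pole at $w=0$ is crossed.
It contributes $-\phi(0)$, which cancels the term $-\nu_k(\alpha)$ on the left.

Now substitute $z=-\omega x$ and $w=-\omega x'$, and put
$\chi_k(x)=\nu_k(-\omega x)/\sin\pi(\beta+x)$. The bracket becomes
$\sin\pi(\beta+x)/[\sin\pi(\beta+x-x')\sin\pi x']$. The reflection formula of the
Gamma function and the symmetry of $R_0$ yield
\begin{equation}
\frac{\sin\pi(\beta+x')}{\sin\pi x'}\,
\frac{\mu_1(-\omega x')}{\mu_1(\alpha-\omega x')}
=\omega^{-\beta}\frac{\Gamma(x')}{\Gamma(x'+\beta)}\,
\frac{R_0(-\omega x')}{R_0(\omega x')}=\omega^{-\beta}W(x').
\end{equation}
For $\epsilon-\beta<\re x<1-\beta$ we arrive at the recursion
\begin{equation}
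\label{rec}
\chi_k(x)=\frac{\omega^{-\beta}}{2i}\int_{\re x'=\epsilon}
\frac{W(x')\,\chi_{k-1}(x')}{\sin\pi(\beta+x-x')}\,dx',\qquad
\chi_1(x)=\frac{1}{\sin\pi(\beta+x)}.
\end{equation}
A kernel of this form, a weight divided by a hyperbolic function, also inverts
the three-term operators of Kashaev and Mari\~no \cite{km}.

On the contour $W$ is bounded and the reciprocal sines decay exponentially. The
iterated integrals therefore converge absolutely. Finally
\begin{equation}
Z_k=G(0)\sin(\pi\beta)\,\chi_k(0)=\frac{\pi\omega^{-\beta}}{\Gamma(\beta)}\,
\chi_k(0).
\end{equation}
Iterating Eq.~(\ref{rec}) and using $1/\omega=1-\beta$ proves Eq.~(\ref{chain}).

\subsection{Time averages}
\label{a6}

Let $w_{ij}$ be the length of the set of $t\in[0,T-\Delta]$ for which both $t_i$
and $t_j$ lie in $(t,t+\Delta]$. Then
\begin{equation}
(T-\Delta)\,\overline{\delta^2}=\sum_{i,j\le n(T)}w_{ij}\,
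\delta\mathbf{r}_i\cdot\delta\mathbf{r}_j.
\end{equation}
We have $0\le w_{ij}\le\Delta$, and $w_{ij}=0$ for $|t_i-t_j|\ge\Delta$. Also
$w_{ii}=\Delta$ for $\Delta\le t_i\le T-\Delta$. Let $M$ be the largest number of
jumps in a closed subinterval of $[0,T]$ of length $\Delta$. It follows that
\begin{equation}
\Big|\sum_iw_{ii}-\Delta\,n(T)\Big|\le2\Delta M,\qquad
\sum_{i,j}w_{ij}^2\le2\Delta^2Mn(T).
\end{equation}
At given waiting times, $(T-\Delta)\overline{\delta^2}$ has mean
$\langle\delta\mathbf{r}^2\rangle\sum_iw_{ii}$ and variance at most
$2\langle|\delta\mathbf{r}|^4\rangle\sum_{i,j}w_{ij}^2$.

Since $\Delta/T\to0$ and the limit in Eq.~(\ref{inv}) is continuous, $M/m(T)\to0$
in probability. By $M\le n(T)$ and Eq.~(\ref{tail}) this holds for all moments
as well. Hence
\begin{equation}
\frac{(T-\Delta)\,\overline{\delta^2}}
{\langle\delta\mathbf{r}^2\rangle\,\Delta\,m(T)}-\frac{n(T)}{m(T)}\to0
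\end{equation}
in mean square. Together with Eq.~(\ref{limit}) this proves Eq.~(\ref{ta}), and
with it Eq.~(\ref{eb}).

\end{document}
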